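\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\vv}[1]{{\boldsymbol #1}}
\newcommand{\vvn}{{\boldsymbol n}}
\newcommand{\vvs}{{\boldsymbol s}}
\newcommand{\vvt}{{\boldsymbol t}}
\newcommand{\vvH}{{\boldsymbol H}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\weakto}{\Rightarrow}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Random partitions: the full domain of attraction]{Random partitions and fractional Brownian sheets:\\ the full domain of attraction}
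\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
We study random fields obtained by attaching i.i.d.~spins to the components of a product of Karlin and Hammond--Sheffield partitions. In every dimension, the partial sums scale to a fractional Brownian sheet if and only if the spins are centered and in the domain of attraction of the normal law. The convergence then holds for almost every realization of the partitions. For spins attracted to a strictly $\gamma$-stable law, we prove a functional limit theorem with a stable limit for all $\gamma$ above an explicit threshold, which is less than $1/2$ and cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which spin distributions lead to fractional Brownian sheets in the random-partition models of Durieu and Wang \cite{DW19}, and what replaces the sheet when the spins have heavy tails. We begin with what is known.

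Two random partitions of $\N$ produce fractional Brownian motion when their components receive independent symmetric $\pm1$ spins. The first comes from Karlin's urn scheme \cite{Karlin}. The spin alternates along each component, and the Hurst index lies in $(0,1/2)$ \cite{DW16}. The second comes from the random forest of Hammond and Sheffield \cite{HS}. The spin is constant on each component, and the index lies in $(1/2,1)$. Durieu and Wang \cite{DW19} took products of two such partitions. For $\pm1$ spins, they proved convergence in $D([0,1]^2)$, under the joint law of partitions and spins, to the fractional Brownian sheet $\B^\vvH$. This is the centered Gaussian field with covariance
\[
\prod_q\frac12\big(s_q^{2H_q}+t_q^{2H_q}-|t_q-s_q|^{2H_q}\big).
\]
They also treated bounded spins in dimension one, and outlined an induction for higher dimensions.

To our knowledge, unbounded spins have been treated only in dimension one. For the Hammond--Sheffield model, Igelbrink and Wakolbinger \cite{IW} proved the invariance principle for centered spins with a finite fourth moment, assuming in addition that the jump law satisfies the strong renewal theorem. (For a dynamical version of this model, see \cite{Drogin}.) For the Karlin model, Durieu, Samorodnitsky and Wang \cite{DSW} obtained a stable limit for symmetric spins with a power tail of index $\gamma\in(0,2)$, with tightness when $\gamma<1$. They predicted a fractional Brownian limit for symmetric spins attracted to the normal law. For $\gamma\in[1,2)$, both tightness and the existence of a c\`adl\`ag version of the limit are listed as open in \cite[Remark 1.3]{SWZ}.

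\medskip
We consider a product of $d\ge1$ independent partitions, each being a Karlin partition, a Hammond--Sheffield partition or the partition into singletons. We assume only the regular variation required in \cite{DW19}. The components carry i.i.d.~copies of a real random variable $\xi$, and $S_\vvn$ denotes the sum of the field over a rectangle. Our results are the following.

\medskip
\noindent(i) The normalized partial sums converge in $D([0,1]^d)$ to $\B^\vvH$ \emph{if and only if} $\xi$ is centered and in the domain of attraction of the normal law. In that case they converge conditionally on the partitions, almost surely (Theorem \ref{thm:gauss}). Every $\vvH\in(0,1)^d$ occurs.

\medskip
\noindent(ii) If $\xi$ is attracted without centering to a strictly $\gamma$-stable law, the same conditional functional convergence holds with a $\gamma$-stable limit, provided that
\begin{equation}\label{eq:threshold}
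\gamma>\frac{1-2\alpha}{2-2\alpha}
\end{equation}
for the tail index $\alpha\in(0,1/2)$ of each Hammond--Sheffield direction (Theorem \ref{thm:stable}). Karlin directions impose no restriction, so the two questions from \cite{SWZ} have positive answers.

\medskip
\noindent(iii) The threshold in \eqref{eq:threshold} cannot be lowered (Proposition \ref{prop:sharp}).

\medskip
The proofs separate the partitions from the spins, as was done for the Karlin model in \cite{DW19,DSW} and for the Hammond--Sheffield model in \cite{IW}. Write $[n]=\{1,\dots,n\}$. A \emph{one-dimensional model} consists of a random partition of $\N$, signs $s_i=\pm1$ determined by the partition, and two regularly varying sequences $h_n$ and $m_n$. One should think of $[n]$ as meeting about $m_n$ relevant components, each contributing about $h_n$. For the components $\calC$ that meet $[n]$, put
\begin{equation}\label{eq:Lambdan}
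\omega_{\calC,n}(t)=\frac1{h_n}\sum_{i\in\calC\cap[\floor{nt}]}s_i,\quad t\in[0,1],\qquad
\Lambda_n=\frac1{m_n}\sum_\calC\delta_{\omega_{\calC,n}}.
\end{equation}
These paths lie in a space $E$ with the Skorohod $J_1$ topology. According to the model, $E$ consists of the nondecreasing, or of the $\{0,1\}$-valued, nonzero paths in $D([0,1])$ that vanish at $0$. Let $\|\omega\|$ be the supremum norm and $V_t(\omega)$ the variation on $[0,t]$. For a small $\delta>0$ put
\[
|\omega|_*=\|\omega\|^{1-\delta}V_1(\omega)^\delta .
\]
The functions $\|\cdot\|$, $V_1$ and $|\cdot|_*$ are continuous on $E$.

\begin{Def}\label{def:regular}
The model is \emph{regular with parameters $(H,\kappa,\gamma_0)$} if there is a deterministic measure $\Lambda$ on $E$ with the following properties.
\begin{itemize}
\item[(R1)] Almost surely, $\|\omega\|^2\Lambda_n(d\omega)\to\|\omega\|^2\Lambda(d\omega)$ weakly, as finite measures on $E$.
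\item[(R2)] For all small $\delta$ and all $p\in(\gamma_0,4]$, $\sup_n\int|\omega|_*^p\,d\Lambda_n<\infty$ almost surely.
\item[(R3)] For all $s,t\in[0,1]$, $\Lambda$-almost every path is continuous at $t$, and $\int(\omega(t)-\omega(s))^2d\Lambda=\kappa^2|t-s|^{2H}$.
\end{itemize}
\end{Def}

Sections \ref{sec:Karlin} and \ref{sec:HS} show that the two models are regular. Most of the work is in Section \ref{sec:HS}, where we find the scaling limit of the components of the forest and bound the number of small components. Regularity passes to products, so no induction on $d$ is needed. Section \ref{sec:combined} derives the limit theorems from regularity and a maximal inequality that uses no moment of $\xi$.

Two remarks close this introduction.

\begin{Rem}
Several tools come from elsewhere. Our moment bounds are tree-graph inequalities in the manner of Aizenman and Newman \cite{AN}. Our variance bound is a relative of Arratia's negative correlation for coalescing walks \cite{Arratia} and of the covariance inequality in \cite{IW}. Replacing a conditional variance by a multiple of the occupation variable is an idea of Cox, Durrett and Perkins \cite{CDP} for the voter model. Riccati--Volterra equations like \eqref{eq:riccati} are known from scaling limits of Hawkes processes \cite{JR,AJ}. The maximal inequality follows the random-entropy method of \cite{Pollard}.
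\end{Rem}

\begin{Rem}
We do not decide the case of equality in \eqref{eq:threshold}. Below the threshold we show, for smooth jump laws, that our normalization is too small, but we do not identify a limit.
\end{Rem}

Constants $C,c>0$ may change from line to line. We refer to \cite{BGT} for regular variation and Potter's bounds.

\section{Randomized Karlin model}\label{sec:Karlin}
This section treats the urn scheme, for which regularity follows from classical arguments.

\subsection{Model and main result}
Let $Y_1,Y_2,\dots$ be i.i.d.~with $\proba(Y_1=\ell)=p_\ell$, $\ell\in\N$. Assume that $\nu(x)=\#\{\ell:p_\ell\ge1/x\}$ is regularly varying with index $\alpha\in(0,1)$. The components are the sets $\{i:Y_i=\ell\}$, and the signs alternate along each of them, starting with $+1$. Take $h_n=1$ and $m_n=\max(\nu(n),1)$. With $Y_{n,\ell}=\#\{i\le n:Y_i=\ell\}$, the path of box $\ell$ is $t\mapsto\ind\{Y_{\floor{nt},\ell}\text{ odd}\}$.

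Let $N$ be a standard Poisson process and $\omega_y(t)=\ind\{N(yt)\text{ odd}\}$, $t\in[0,1]$.

\begin{Thm}\label{thm:Karlin}
The Karlin model is regular with $H=\alpha/2$, $\kappa^2=2^{\alpha-1}\Gamma(1-\alpha)$, $\gamma_0=0$ and
\[
\Lambda(\cdot)=\int_0^\infty\proba(\omega_y\in\cdot\,,\ \omega_y\ne0)\,\alpha y^{-\alpha-1}dy.
\]
\end{Thm}

\subsection{Proof of Theorem \ref{thm:Karlin}}
We use the monotonicity argument of \cite{GHP} in the following form.

\begin{Lem}\label{lem:mono}
Let $W\ge0$ be a nondecreasing process. Let $R$ and $m$ be regularly varying, $m$ with positive index, and suppose that $\var W(x)=O(R(x)^2/m(x))$. If $\esp W(x)/R(x)$ is bounded, or converges to $c$, as $x\to\infty$, then almost surely so does $W(x)/R(x)$.
\end{Lem}
\begin{proof}
By Chebyshev's inequality and the Borel--Cantelli lemma, $(W-\esp W)/R\to0$ almost surely along $x_j=\floor{(1+1/k)^j}$, for each $k$. Use monotonicity between $x_j$ and $x_{j+1}$, and let $k\to\infty$.
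\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Karlin}]
Let $N_\ell$ be independent Poisson processes of rates $p_\ell$, and let $\tau_n$ be the $n$th arrival time of their sum. We may assume that $Y_{n,\ell}=N_\ell(\tau_n)$. Consider the functionals
\[
f(N)=N(1)^b\quad(0<b<\alpha/2),\qquad f(N)=\ind\{N(t_j)\ge j,\ j=1,\dots,k\}\quad(t_j\in(0,1]).
\]
For $i=1,2$, the function $y\mapsto\esp f(N(y\,\cdot))^i$ is continuous and at most $C\min(y,y^{\alpha'})$ for some $\alpha'<\alpha$. The measure $\nu(x)^{-1}\sum_\ell\delta_{xp_\ell}$ gives $[y,\infty)$ the mass $\nu(x/y)/\nu(x)$, which tends to $y^{-\alpha}$. So Potter's bounds give
\[
\frac1{\nu(x)}\sum_\ell\esp f(N_\ell(x\,\cdot))^i\longrightarrow\int_0^\infty\esp f(N(y\,\cdot))^i\,\alpha y^{-\alpha-1}dy .
\]
By independence, Lemma \ref{lem:mono} applies to $W(x)=\sum_\ell f(N_\ell(x\,\cdot))$ with $R=m=\nu$. Since $\tau_n/n\to1$ and $f$ is monotone, we obtain almost surely
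\[
\frac1{m_n}\sum_\ell f(Y_{\floor{n\,\cdot},\ell})\longrightarrow\int_0^\infty\esp f(N(y\,\cdot))\,\alpha y^{-\alpha-1}dy.
\]

The first functional gives (R2) for $\delta<\alpha/8$. Take the second with rational $t_j$. It shows that, over the boxes with at least $k$ balls, the normalized empirical measure of the first $k$ rescaled arrival times converges weakly to its Poisson counterpart. Subtracting the corresponding measure for boxes with at least $k+1$ balls, we get the same for boxes with exactly $k$ balls. The limit is carried by $\{0<t_1<\dots<t_k<1\}$, where the parity path depends continuously on the arrival times. The limiting mass of boxes with at least $k$ balls tends to $0$ as $k\to\infty$. This proves (R1).

Finally, $\omega_y$ has no fixed discontinuity, and
\[
\int(\omega(t)-\omega(s))^2d\Lambda=\int_0^\infty\tfrac12\big(1-e^{-2y|t-s|}\big)\alpha y^{-\alpha-1}dy=\kappa^2|t-s|^\alpha.\qedhere
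\]
\end{proof}

\section{Hammond--Sheffield model}\label{sec:HS}
We now turn to the random forest. No local assumption is made on the jump law.

\subsection{Model and main result}
Let $(J_x)_{x\in\Z}$ be i.i.d.~with $\proba(J_0=k)=p_k$, $k\in\N$. Assume that $\bar\mu(n)=\sum_{k\ge n}p_k$ is regularly varying with index $-\alpha$, where $\alpha\in(0,1/2)$. The parent of $x$ is $x-J_x$. Let $A_x$ be the ancestral line of $x$, including $x$ itself, and let $D_y=\{x:y\in A_x\}$ be the set of descendants of $y$. Two sites lie in the same component if their ancestral lines meet. All signs equal $+1$, so that $|\omega|_*=\omega(1)$.

Let $u_k=\proba(0\in A_k)$ be the renewal sequence. It is square summable (\cite{HS}, or Lemma \ref{lem:green} below). Put
\[
\theta=\Big(\sum_{k\ge0}u_k^2\Big)^{-1},\qquad r_n=\frac1{\Gamma(1-\alpha)\bar\mu(n)},\qquad h_n=\theta r_n^2,\qquad m_n=\frac n{h_n}.
\]

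To describe the limit, let $Iv(x)=\Gamma(\alpha)^{-1}\int_0^\infty v(x+y)y^{\alpha-1}dy$ for $x\in\R$. Splitting the kernel at $y=1$ gives $\|Iv\|_\infty+\|Iv\|_2\le C(\|v\|_\infty+\|v\|_1)$. Call $g=\sum_jc_j\ind_{(0,t_j]}$, a finite sum with $c_j\ge0$ and $t_j\in[0,1]$, a \emph{test function}, and write $Y_g(\omega)=\sum_jc_j\omega(t_j)$. If $\|g\|_\infty$ is small, the contraction principle gives a unique small solution $f_g\in L^2\cap L^\infty$ of
\begin{equation}\label{eq:riccati}
f=I\big(g-\tfrac12f^2\big).
\end{equation}
It vanishes on $(1,\infty)$, its norm is $O(\|g\|_\infty)$, and $f_{zg}=zIg+O(z^2)$ as $z\to0$.

\begin{Thm}\label{thm:HS}
The Hammond--Sheffield model is regular with
\[
H=\alpha+\frac12,\qquad\kappa^2=\frac{\Gamma(1-2\alpha)}{\alpha(2\alpha+1)\Gamma(\alpha)\Gamma(1-\alpha)},\qquad\gamma_0=\frac{1-2\alpha}{2-2\alpha}.
\]
The measure $\Lambda$ is carried by continuous paths. It depends only on $\alpha$, and is determined by the identity
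\begin{equation}\label{eq:laplace}
\int\big(e^{-Y_g}-1+Y_g\big)d\Lambda=\frac12\int_\R f_g^2
\end{equation}
for all sufficiently small test functions $g$.
\end{Thm}

\begin{Rem}
The resulting variance asymptotics, $\kappa^2nh_n$, agree with \cite{IW}. They differ by a constant factor from those printed in the arXiv version of \cite{DW19}.
\end{Rem}

\subsection{Auxiliary estimates}
For $v:\Z\to\R$, write $v(B)=\sum_{x\in B}v(x)$ and $Gv(x)=\sum_{k\ge0}u_kv(x+k)$, and set
\[
\|v\|_{1,n}=\|v\|_\infty+n^{-1}\|v\|_1,\qquad\|v\|_{2,n}=\|v\|_\infty+n^{-1/2}\|v\|_2 .
\]
Note that $\|vw\|_{1,n}\le\|v\|_{2,n}\|w\|_{2,n}$. The next lemma is our substitute for the strong renewal theorem. Let $U(n)=\sum_{k<n}u_k$.

\begin{Lem}\label{lem:green}
(i) For all $n$ and $v$, $\|Gv\|_{2,n}\le Cr_n\|v\|_{1,n}$. Moreover $cr_n\le U(n)\le Cr_n$.

\noindent(ii) If $\sup_n\|v_n\|_\infty<\infty$ and $v_n(\lceil n\,\cdot\rceil)\to v$ in $L^1(\R)$, then $r_n^{-1}(Gv_n)(\lceil n\,\cdot\rceil)\to Iv$ in $L^2(\R)$.
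\end{Lem}
\begin{proof}
Let $T_j$ be a sum of $j$ independent jumps and $P_jv(x)=\esp v(x+T_j)$, so that $G=\sum_{j\ge0}P_j$. We have $T_{\floor{sr_n}}/n\weakto\sigma_s$, where $\esp e^{-\lambda\sigma_s}=e^{-s\lambda^\alpha}$. Gnedenko's local limit theorem \cite[Section 8.4]{BGT} gives $\sup_x\proba(T_j=x)\le C/c_j$, where $c_j$ is regularly varying with index $1/\alpha$ and $c_{\floor{r_n}}\sim n$. Fix $\chi\in(1,1/(2\alpha))$. Potter's bounds give $n/c_j\le C(j/r_n)^{-2\chi}$ for $j\ge r_n$. Hence
\[
\|P_jv\|_\infty\le C\|v\|_{1,n}\min\big(1,(j/r_n)^{-2\chi}\big).
\]
Since $\|P_jv\|_2^2\le\|P_jv\|_\infty\|v\|_1$, it follows that
\begin{equation}\label{eq:Pj}
\|P_jv\|_{2,n}\le C\|v\|_{1,n}\min\big(1,(j/r_n)^{-\chi}\big).
\end{equation}
Summing over $j$ gives the first claim, and with $v=\ind_{[0,n)}$ the upper bound on $U(n)$. The lower bound follows from $U(n)=\sum_j\proba(T_j<n)$ and the convergence to $\sigma_s$.

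For (ii), write $r_n^{-1}Gv_n=\int_0^\infty P_{\floor{sr_n}}v_n\,ds$. For each $s$, the rescaled integrand converges in $L^2$ to $\esp v(\cdot+\sigma_s)$, because $v_n(\lceil n\,\cdot\rceil)\to v$ in $L^2$ and translation is continuous in $L^2$. By \eqref{eq:Pj}, dominated convergence applies. Finally, $\int_0^\infty\proba(\sigma_s\in dy)\,ds=y^{\alpha-1}dy/\Gamma(\alpha)$.
\end{proof}

We shall use the van den Berg--Kesten--Reimer (BKR) inequality \cite{BK,Reimer}. Say that events $B_1,\dots,B_k$ \emph{occur disjointly} if there are disjoint finite sets of sites such that the values of $J$ on the $i$th set force $B_i$. This has probability at most $\prod_i\proba(B_i)$. The statement for finite product spaces extends to ours by truncating the sites and the values of $J$.

Given $\varepsilon\in(0,1)$, mark each component independently with probability $\varepsilon$, and let $\eta_x$ be the indicator that the component of $x$ is marked. Write $\langle\psi,\eta\rangle=\sum_x\psi(x)\eta_x$.

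\begin{Lem}\label{lem:moments}
There is $C_1\ge1$ such that the following hold for all $n$ and all summable $\psi\ge0$.

\noindent(i) For $k\ge1$, $\esp\sum_\calC\psi(\calC)^k\le k!\,C_1^{k-1}m_n\big(h_n\|\psi\|_{1,n}\big)^k$.

\noindent(ii) If $\varepsilon=1/m_n<1$ and $h_n\|\psi\|_{1,n}\le1/(2C_1)$, then $\esp e^{\langle\psi,\eta\rangle}\le e$.

\noindent(iii) If $\psi$ is supported in $[n]$ and $f$ is nondecreasing with $f(0)=0$, then
\[
\var\sum_\calC f(\psi(\calC))\le\esp\sum_\calC f(\psi(\calC))^2.
\]
\end{Lem}
\begin{proof}
(i) Let $v_k(y)$ be the sum over $x_1,\dots,x_k$ of $\prod_i\psi(x_i)$ times the probability that $y$ is the most recent common ancestor of $x_1,\dots,x_k$. The quantity to be bounded is $\|v_k\|_1$, and $v_1=\psi$. The same sum with ``a common ancestor'' in place of ``the most recent common ancestor'' equals $Gv_k(y)$.

Suppose that $k\ge2$ and $y$ is the most recent common ancestor. The indices can then be split into two nonempty groups whose lines, followed down to $y$, have no site in common except $y$. By BKR,
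\[
v_k\le\sum_{j=1}^{k-1}\binom kj\,Gv_j\cdot Gv_{k-j}.
\]
By Lemma \ref{lem:green}, the numbers $e_k=\|v_k\|_{1,n}/k!$ satisfy $e_k\le Ch_n\sum_{j=1}^{k-1}e_je_{k-j}$. Comparison with the Catalan numbers gives $e_k\le(4Ch_n)^{k-1}e_1^k$. It remains to use $\|v_k\|_1\le n\,k!\,e_k$ and $n=m_nh_n$.

(ii) Integrating out the marks, we get
\[
\esp e^{\langle\psi,\eta\rangle}=\sum_{k\ge0}\frac{\varepsilon^k}{k!}\,\esp\sum_{\calC_1,\dots,\calC_k\text{ distinct}}\ \prod_{i=1}^k\big(e^{\psi(\calC_i)}-1\big).
\]
Expand each factor as a sum over finite tuples of sites in $\calC_i$. If $k$ tuples lie in $k$ distinct components, then the events ``the $i$th tuple lies in one component'' occur disjointly. So the right-hand side is at most $\exp\big(\varepsilon\,\esp\sum_\calC(e^{\psi(\calC)}-1)\big)$, which is at most $e$ by (i).

(iii) For $R\ge0$ and $z\le-R$, let $B_z$ be the set of $x\in[n]$ whose line first enters $(-\infty,-R]$ at $z$. Lines with different entrance points are disjoint before they enter. So for $z\ne z'$ and $s,s'\ge0$, if the events $\{f(\psi(B_z))>s\}$ and $\{f(\psi(B_{z'}))>s'\}$ both occur, they occur disjointly. Integrating BKR over $s$ and $s'$ shows that $f(\psi(B_z))$ and $f(\psi(B_{z'}))$ have nonpositive covariance. This proves the inequality with the sets $B_z$ in place of the components. Almost surely, for large $R$, the nonempty $B_z$ are the traces of the components on $[n]$. Conclude by bounded convergence.
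\end{proof}

\subsection{Small components}
Moments of order less than one require a bound on the number of small components. We first show that the descendants of a site obey the same tail bound as a critical branching process.

\begin{Lem}\label{lem:desc}
For all $s>0$, $\esp\min(1,|D_0|/s)\le Cs^{-1/2}$.
\end{Lem}
\begin{proof}
We may assume that $s\in\N$. Counting the $s$ leftmost elements of $D_0$ and using stationarity gives
\begin{equation}\label{eq:transport}
\esp\min(s,|D_0|)=\esp\,\#\{y\in A_0:|D_y\cap[y,0]|\le s\}.
\end{equation}

For $R\in\N$, let $Z$ be the number of $x\in(-R,0]$ whose line meets $A_0$ inside $(-R,0]$. Two ancestral lines are independent until they meet. From a meeting point on, two independent lines have $1/\theta$ common points on average. Hence
\[
\esp Z\ge\theta\sum_{-R<z\le x\le0}u_{-z}u_{x-z}\ge\tfrac12\theta\,U(R)^2\ge ch_R .
\]
By stationarity and Lemma \ref{lem:moments}(i),
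\[
R\,\esp Z^2\le\esp\sum_\calC|\calC\cap(-R,R]|^3\le CRh_R^2.
\]
By the Paley--Zygmund inequality there is $c_1>0$ with $\proba(Z>c_1h_R)\ge c_1$ for all $R$. Take the least $R$ with $c_1h_R\ge s$. Then $U(R)\le Cs^{1/2}$.

Let $z_0=0$, and let $z_{i+1}$ be the first point of $A_0$ in $(-\infty,z_i-R]$. The point $z_i$ is determined by the jumps to its right. So the jumps in the windows $(z_i-R,z_i]$, seen from $z_i$, form an i.i.d.~sequence in $i$. Call a window good if its copy of $Z$ exceeds $s$; this has probability at least $c_1$. If window $i$ is good, then no $y\in A_0$ with $y\le z_{i+1}$ is counted in \eqref{eq:transport}. Each window contains on average $U(R)$ points of $A_0$. Thus \eqref{eq:transport} is at most $\sum_{i\ge0}(1-c_1)^iU(R)\le Cs^{1/2}$.
\end{proof}

\begin{Prop}\label{prop:small}
For every $p>\gamma_0$, $\esp\sum_\calC|\calC\cap[n]|^p\le C_pm_nh_n^p$.
\end{Prop}
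\begin{proof}
For summable $g\ge0$, let $\Phi(g)=\esp\sum_\calC\min(1,g(\calC))$. This functional is monotone, concave, countably subadditive and translation invariant. Consider the statement
\begin{equation}\tag{$\mathrm B_b$}
\Phi(s^{-1}\ind_{[n]})\le Cm_n(h_n/s)^b\quad\text{for all }n\ge1,\ s>0.
\end{equation}
It holds for $b=1$, because $\Phi(g)\le\|g\|_1$. We claim that $(\mathrm B_b)$ implies $(\mathrm B_{b/2})$ whenever $2\gamma_0<b\le1$.

Each $x\in[n]$ descends from exactly one $y\in[n]$ whose parent is at most $0$. Therefore
\[
\min\Big(1,\frac{|\calC\cap[n]|}s\Big)\le\min\Big(1,\sum_{y\in[n]}\ind\{y-J_y\in\calC\cap(-\infty,0]\}\min\Big(1,\frac{|D_y|}s\Big)\Big).
\]
The traces of the components on $(-\infty,0]$ are determined by $(J_x)_{x\le0}$. For $y\ge1$, this family, $J_y$ and $D_y$ are independent. Condition on $(J_x)_{x\le0}$ and apply Jensen's inequality and Lemma \ref{lem:desc}. This gives $\Phi(s^{-1}\ind_{[n]})\le\Phi(g)$, where
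\[
g(z)=Cs^{-1/2}\,\ind\{z\le0\}\sum_{y\in[n]}p_{y-z}.
\]

For $R=1,2,4,\dots$, let $g_R$ be the restriction of $g$ to $\{z:R\le1-z<2R\}$. Then $\|g_R\|_1\le Cs^{-1/2}\min(n,R)\bar\mu(R)$. The average of $R$ consecutive translates of $g_R$ is at most $\|g_R\|_1/R$ and is supported in an interval of length $2R$. By concavity and translation invariance, averaging does not decrease $\Phi$. So $(\mathrm B_b)$ yields
\[
\Phi(g_R)\le Cm_R\big(s^{-1/2}r_R\min(1,n/R)\big)^b.
\]
The sequence $m_Rr_R^b$ is regularly varying with positive index. The sequence $m_R(r_R/R)^b$ is regularly varying with index $1-2\alpha-b(1-\alpha)$, which is negative precisely when $b>2\gamma_0$. So the sum over dyadic $R$ is at most $Cm_n(s^{-1/2}r_n)^b$. This is $(\mathrm B_{b/2})$, and the claim is proved.

Statements $(\mathrm B_b)$ and $(\mathrm B_1)$ imply $(\mathrm B_{b'})$ for $b\le b'\le1$. Since $2\gamma_0<1$, iteration gives $(\mathrm B_b)$ for every $b\in(\gamma_0,1]$.

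For $p\in(\gamma_0,1)$, use $x^p=p(1-p)\int_0^\infty\min(1,x/s)s^{p-1}ds$. Apply $(\mathrm B_b)$ with some $b\in(\gamma_0,p)$ for $s\le h_n$, and $(\mathrm B_1)$ for $s>h_n$. For $p\ge1$, use Lemma \ref{lem:moments}(i) and H\"older's inequality.
\end{proof}

\subsection{Representation via martingale differences}
We identify $\Lambda$ by marking the components with the small probability $\varepsilon=1/m_n$. The field $\eta$ has the martingale structure used in \cite{HS,DW19}, which we now recall.

Let $\calF_x=\sigma(\eta_y:y\le x)$. The jumps $(J_y)_{y>x}$ are independent of $\calF_x$. Hence $\pi_x:=\esp(\eta_x\mid\calF_{x-1})=\sum_kp_k\eta_{x-k}$. The martingale differences $\eta_x^*=\eta_x-\pi_x$ have conditional variances $\varsigma_x=\pi_x(1-\pi_x)$, and $\esp\varsigma_x\le\varepsilon$. By induction and the renewal equation, for $R\ge1$,
\begin{equation}\label{eq:hat}
\eta_x=\hat\eta_x+\sum_{k<R}u_k\eta_{x-k}^*,\qquad\text{where }\hat\eta_x=\esp(\eta_x\mid\calF_{x-R}).
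\end{equation}
The variable $\hat\eta_x$ is the average of $\eta_z$ under the law of the first point $z$ of $A_x$ in $(-\infty,x-R]$. So its variance is $\varepsilon(1-\varepsilon)$ times the probability that two independent lines from $x$ have a common point in that half-line. Therefore
\begin{equation}\label{eq:hat2}
\esp\hat\eta_x^2\le\varepsilon^2+\varepsilon\Delta_R,\qquad\text{where }\Delta_R=\sum_{k\ge R}u_k^2.
\end{equation}
In particular, $\eta_x=\varepsilon+\sum_{k\ge0}u_k\eta^*_{x-k}$ in $L^2$.

\begin{Lem}\label{lem:replace}
Let $\varepsilon=1/m_n$. Suppose that $\psi_n\ge0$, that $h_n\|\psi_n\|_\infty$ is bounded, and that $h_n\psi_n(\lceil n\,\cdot\rceil)$ converges in $L^1(\R)$. Then $\sum_x\psi_n(x)(\eta_x-\theta^{-1}\varsigma_x)\to0$ in $L^1$.
\end{Lem}
\begin{proof}
Since $\varepsilon=h_n/n$, the sequence $\varepsilon\|\psi_n\|_1$ is bounded, and $\varepsilon\|\psi_n(\cdot+k)-\psi_n\|_1\to0$ for each $k$.

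Fix $R$ and put $Z_x=\eta_x-\sum_{k<R}u_k^2\varsigma_{x-k}$. Computing $\var(\eta_x\mid\calF_{x-R})=\hat\eta_x-\hat\eta_x^2$ from \eqref{eq:hat} gives $\esp(Z_x\mid\calF_{x-R})=\hat\eta_x^2$. So the variables $Z_x-\hat\eta_x^2$ are orthogonal at lags of at least $R$. Their second moments are at most $C_R\varepsilon$. Hence
\[
\esp\Big(\sum_x\psi_n(x)(Z_x-\hat\eta_x^2)\Big)^2\le C_R\,\varepsilon\|\psi_n\|_1\|\psi_n\|_\infty\to0 .
\]
With \eqref{eq:hat2}, this gives $\limsup_n\esp|\sum_x\psi_n(x)Z_x|\le C\Delta_R$. Since $\theta^{-1}=\sum_{k<R}u_k^2+\Delta_R$, the sum in the statement differs from $\sum_x\psi_n(x)Z_x$, in $L^1$, by at most
\[
\varepsilon\sum_{k<R}u_k^2\|\psi_n(\cdot+k)-\psi_n\|_1+\varepsilon\Delta_R\|\psi_n\|_1.
\]
Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{Prop}\label{prop:laplace}
For every sufficiently small test function $g$,
\[
\lim_{n\to\infty}\esp\int\big(e^{-Y_g}-1+Y_g\big)d\Lambda_n=\frac12\int_\R f_g^2.
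\]
\end{Prop}
\begin{proof}
Let $\varepsilon=1/m_n$ and $f=f_g$. Define
\[
g_n(x)=\frac{g(x/n)}{h_n},\qquad\psi_n(x)=\frac n{2h_n}\int_{(x-1)/n}^{x/n}f^2,\qquad\varphi_n=g_n-\psi_n,\qquad v_n=G\varphi_n.
\]
These functions vanish for $x>n$. By Lemma \ref{lem:green} and \eqref{eq:riccati},
\[
\|v_n\|_{2,n}\le C\|g\|_\infty/r_n,\qquad(h_n/r_n)\,v_n(\lceil n\,\cdot\rceil)\to f\text{ in }L^2(\R).
\]
Since $h_n=\theta r_n^2$, it follows that
\begin{equation}\label{eq:vpsi}
\|v_n\|_\infty\to0,\qquad\varepsilon\big\|\tfrac12\theta v_n^2-\psi_n\big\|_1\to0 .
\end{equation}

Put $K_x=\log\esp(e^{-v_n(x)\eta_x^*}\mid\calF_{x-1})\ge0$, and
\[
K=\sum_xK_x,\qquad\calE_n=\exp\Big(-\sum_xv_n(x)\eta_x^*-K\Big).
\]
The representation of $\eta$ gives $\langle\varphi_n,\eta\rangle=\varepsilon\varphi_n(\Z)+\sum_xv_n(x)\eta_x^*$. Hence
\begin{equation}\label{eq:key}
e^{\varepsilon\varphi_n(\Z)-\langle g_n,\eta\rangle}=\calE_n\,e^{K-\langle\psi_n,\eta\rangle}.
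\end{equation}
Given $\calF_{x-1}$, the variable $\eta_x$ is Bernoulli, so $K_x=\frac12v_n(x)^2\varsigma_x(1+O(\|v_n\|_\infty))$. By \eqref{eq:vpsi} and Lemma \ref{lem:replace}, $K-\langle\psi_n,\eta\rangle\to0$ in $L^1$.

We next show that, for large $n$, $\esp\calE_n=1$ and $\esp\calE_n^2\le C$. Let $\calE_{n,R}$ be defined like $\calE_n$, with both sums restricted to $x\ge-R$. It has mean one and tends to $\calE_n$ in probability as $R\to\infty$. For $|t|\le1/2$ we have $e^{t-t^2}\le1+t$, and so
\[
\esp\big(e^{t\eta_x^*-t^2\eta_x}\mid\calF_{x-1}\big)\le e^{-t\pi_x}(1+t\pi_x)\le1 .
\]
Apply this with $t=-4v_n(x)$, and use the Cauchy--Schwarz inequality:
\[
\esp\calE_{n,R}^2\le\esp\exp\Big(-2\sum_{x\ge-R}v_n(x)\eta_x^*\Big)\le\big(\esp e^{16\langle v_n^2,\eta\rangle}\big)^{1/2}.
\]
Since $h_n\|v_n^2\|_{1,n}\le C\|g\|_\infty^2$, Lemma \ref{lem:moments}(ii) bounds the right-hand side when $g$ is small. Both assertions follow.

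The left-hand side of \eqref{eq:key} is bounded, because $\varepsilon\varphi_n(\Z)\to\int g-\frac12\int f^2$. Its difference from $\calE_n$ tends to $0$ in probability, and hence in $L^1$. Therefore
\begin{equation}\label{eq:limitLaplace}
\esp e^{-\langle g_n,\eta\rangle}\to\exp\Big(-\int g+\frac12\int f^2\Big).
\end{equation}

On the other hand, let $W_n=\int(e^{-Y_g}-1+Y_g)d\Lambda_n$. We have $Y_g(\omega_{\calC,n})=g_n(\calC)$, and $\varepsilon\sum_\calC g_n(\calC)=\varepsilon g_n(\Z)\to\int g$. In particular $W_n$ is bounded. Integrating out the marks gives
\[
\esp e^{-\langle g_n,\eta\rangle}=\esp\prod_\calC\big(1-\varepsilon(1-e^{-g_n(\calC)})\big)=\esp e^{W_n-\varepsilon g_n(\Z)}+O(\varepsilon).
\]
By Lemma \ref{lem:moments}(i) and (iii), $\var W_n=O(1/m_n)$. Comparison with \eqref{eq:limitLaplace} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HS}}
For (R2), apply Lemma \ref{lem:mono} to $W(n)=\sum_\calC|\calC\cap[n]|^p$ with $R(n)=m_nh_n^p$. Its hypotheses follow from Proposition \ref{prop:small} and Lemma \ref{lem:moments}(iii).

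Let $g$ be a test function and $M_{n,k}=\esp\int Y_g^k\,d\Lambda_n$. By Lemma \ref{lem:moments}(i), $M_{n,k}\le k!\,(C\|g\|_\infty)^k$. By Proposition \ref{prop:laplace}, for all small $z>0$,
\[
\sum_{k\ge2}\frac{(-z)^k}{k!}M_{n,k}\longrightarrow\frac12\int f_{zg}^2 .
\]
A power series determines its coefficients. So for each $k\ge2$ the bounded sequence $M_{n,k}$ has a single limit point $M_k(g)$, which depends only on $\alpha$ and $g$. Moreover $M_2(g)=\|Ig\|_2^2$. The quantity $m_nh_n^k\int Y_g^k\,d\Lambda_n$ is nondecreasing in $n$. Hence Lemmas \ref{lem:moments} and \ref{lem:mono} give
\[
\int Y_g^k\,d\Lambda_n\to M_k(g)\quad\text{almost surely}.
\]

Fix a countable set $T\subset[0,1]$ containing the dyadic rationals. Use the last display for all $t_j\in T$ and all rational $c_j\ge0$. Almost surely, all mixed moments of $(\omega(t))_{t\in T}$ under the finite measures $\hat\Lambda_n=\omega(1)^2\Lambda_n$ then converge. The limits of order $k$ are at most $(k+2)!\,C^{k+2}$, so they determine a measure. Thus $\hat\Lambda_n$ converges weakly on $[0,\infty)^T$ to a deterministic measure $\hat\Lambda$, carried by nondecreasing functions.

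Since $\int\omega(1)\,d\Lambda_n=1$, we have $\hat\Lambda_n(\omega(1)<x)\le x$ for all $x>0$. So $\hat\Lambda(\omega(1)=0)=0$, and we may define $\Lambda=\omega(1)^{-2}\hat\Lambda$. By uniform integrability, $\int Y_g^k\,d\Lambda=M_k(g)$ for $k\ge2$. This gives \eqref{eq:laplace} for $t_j\in T$, and shows that \eqref{eq:laplace} determines $\Lambda$.

By polarization, for $s<t$ in $T$,
\begin{align*}
\int(\omega(t)-\omega(s))^2d\Lambda=\|I\ind_{(s,t]}\|_2^2
&=\frac{\Gamma(1-2\alpha)}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_s^t\!\!\int_s^t|x-y|^{2\alpha-1}dx\,dy\\
&=\kappa^2(t-s)^{2\alpha+1}.
\end{align*}
So the sum of the squared dyadic increments of level $j$ has integral $\kappa^22^{-2\alpha j}$, and tends to $0$ for $\Lambda$-almost every $\omega$. Being monotone, such an $\omega$ extends continuously to $[0,1]$.

Monotone functions that converge on $T$ to a continuous function converge uniformly. Hence $\hat\Lambda_n\to\hat\Lambda$ weakly on $E$, which is (R1). In particular $\Lambda$ does not depend on $T$, so (R3) and \eqref{eq:laplace} hold at all times. \qed

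\section{Combining the models in arbitrary dimension}\label{sec:combined}
In this section we form products of the preceding partitions, add the spins, and prove the limit theorems.

\subsection{Model and main results}
A third one-dimensional model is the partition into singletons, with $s_i=1$, $h_n=1$ and $m_n=n$. It is regular with parameters $(1/2,1,0)$, and $\Lambda$ is the law of $\ind_{[\tau,1]}$ with $\tau$ uniform on $[0,1]$.

Take $d\ge1$ independent models, each of one of the three types, and distinguish them by a superscript $(q)$. Independently, attach i.i.d.~copies $\xi_\calC$ of $\xi$ to the products $\calC=\calC_1\times\dots\times\calC_d$ of components. Define
\[
X_{\vv i}=\xi_\calC\prod_{q=1}^ds^{(q)}_{i_q}\quad\text{for }\vv i\in\calC,\qquad S_\vvn=\sum_{\vv i\in[n_1]\times\dots\times[n_d]}X_{\vv i}.
\]
For $d=2$ and symmetric $\pm1$ spins, this includes the three models of \cite{DW19}. Put
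\[
h_\vvn=\prod_qh^{(q)}_{n_q},\qquad m_\vvn=\prod_qm^{(q)}_{n_q},\qquad\kappa=\prod_q\kappa^{(q)},\qquad\gamma_*=\max_q\gamma_0^{(q)}<\frac12,
\]
and $\vvH=(H^{(q)})_{q\le d}$. We write $\vvn\to\infty$ for $\min_qn_q\to\infty$, and $\floor{\vvn\cdot\vvt}=(\floor{n_qt_q})_{q\le d}$. The space $D([0,1]^d)$ carries the Skorohod topology of \cite{BW,Neuhaus}.

Our hypothesis on the spins is that, for i.i.d.~copies $\xi_i$ of $\xi$ and some $a(k)>0$,
\begin{equation}\label{eq:DA}
\frac{\xi_1+\dots+\xi_k}{a(k)}\weakto\zeta,\qquad\zeta\text{ nondegenerate}.
\end{equation}
Then $\zeta$ is strictly $\gamma$-stable for some $\gamma\in(0,2]$, and $a(x)=a(\floor x)$ is regularly varying with index $1/\gamma$ \cite[XVII.5]{Feller}. We set $b_\vvn=h_\vvn a(m_\vvn)$.

\begin{Thm}\label{thm:gauss}
The following statements are equivalent.

\noindent(i) The spin $\xi$ is not identically zero, $\esp\xi=0$, and $x\mapsto\esp(\xi^2;|\xi|\le x)$ is slowly varying. Equivalently, \eqref{eq:DA} holds with $\zeta$ standard normal.

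\noindent(ii) There are constants $b_\vvn>0$ such that, for almost every realization of the partitions and conditionally on it,
\[
\Big\{\frac{S_{\floor{\vvn\cdot\vvt}}}{b_\vvn}\Big\}_{\vvt\in[0,1]^d}\weakto\kappa\,\{\B^\vvH_\vvt\}_{\vvt\in[0,1]^d}\quad\text{in }D([0,1]^d)\text{ as }\vvn\to\infty.
\]

\noindent(iii) There are constants $B_n>0$ such that, unconditionally, $\{S_{\floor{n\vvt}}/B_n\}_\vvt\weakto\B^\vvH$ in $D([0,1]^d)$ as $n\to\infty$.

\noindent In (ii) one can take $b_\vvn=h_\vvn a(m_\vvn)$, and $b_\vvn=h_\vvn(m_\vvn\esp\xi^2)^{1/2}$ if the variance is finite.
\end{Thm}

Let $E=\prod_qE^{(q)}$, $\Lambda=\bigotimes_q\Lambda^{(q)}$ and $\Lambda_\vvn=\bigotimes_q\Lambda^{(q)}_{n_q}$. For $F=(\omega_1,\dots,\omega_d)\in E$, write
\[
F(\vvt)=\prod_q\omega_q(t_q),\qquad\|F\|=\prod_q\|\omega_q\|,\qquad|F|_*=\prod_q|\omega_q|_*.
\]

\begin{Thm}\label{thm:stable}
Assume \eqref{eq:DA} with $\gamma\in(\gamma_*,2]$, and write $\esp e^{iy\zeta}=e^{\Psi(y)}$ with $\Psi$ continuous and $\Psi(0)=0$. There is a random element $\mathbb S$ of $D([0,1]^d)$ such that
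\begin{equation}\label{eq:limitchf}
\esp\exp\Big(i\sum_jc_j\mathbb S(\vvt^j)\Big)=\exp\int_E\Psi\Big(\sum_jc_jF(\vvt^j)\Big)\Lambda(dF)
\end{equation}
for all finite families of $c_j\in\R$ and $\vvt^j\in[0,1]^d$. For almost every realization of the partitions and conditionally on it,
\[
\Big\{\frac{S_{\floor{\vvn\cdot\vvt}}}{b_\vvn}\Big\}_{\vvt\in[0,1]^d}\weakto\mathbb S\quad\text{in }D([0,1]^d)\text{ as }\vvn\to\infty.
\]
The exceptional null set does not depend on the law of $\xi$.
\end{Thm}

For $d=1$, the Karlin model and symmetric $\zeta$, the limit $\mathbb S$ is the process of \cite{DSW}. The next result shows that the condition $\gamma>\gamma_*$ cannot be replaced by a smaller threshold.

\begin{Prop}\label{prop:sharp}
Consider the one-dimensional Hammond--Sheffield model with $\sup_kkp_k/\bar\mu(k)<\infty$, for example with $p_k\sim ck^{-1-\alpha}$. If \eqref{eq:DA} holds with $\gamma<\gamma_0$, then $S_n/b_n$ is not tight.
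\end{Prop}

\subsection{A maximal inequality}
Fix one $\delta>0$ that is admissible in (R2) for all directions. For functions on $[0,1]^d$, $\|\cdot\|$ denotes the supremum norm. Following Pruitt \cite{Pruitt}, put
\[
Q(x)=\proba(|\xi|>x)+x^{-2}\esp(\xi^2;|\xi|\le x)+x^{-1}\big|\esp(\xi;|\xi|\le x)\big|.
\]
Then $Q\le3$, and $Q(x')\le3Q(x)$ for $x'\ge x$.

\begin{Lem}\label{lem:max}
Let $F_\ell=(\omega_{\ell,1},\dots,\omega_{\ell,d})$ be finitely many elements of $E$. The constants below depend only on $d$ and $\delta$.

\noindent(i) Let $x_\ell$ be real numbers and $\epsilon_\ell$ independent symmetric signs. Put $Z=\sum_\ell\epsilon_\ell x_\ell F_\ell$ and
\[
T_q(t)=\sum_\ell x_\ell^2\|F_\ell\|^2\frac{V_t(\omega_{\ell,q})}{\|\omega_{\ell,q}\|},\qquad T=\max_qT_q(1).
\]
Then $\esp\|Z\|\le C\big(\sum_\ell x_\ell^2|F_\ell|_*^2\big)^{1/2}$. Moreover, let $w_k(Z)=\sup_{|\vvs-\vvt|_\infty\le1/k}|Z(\vvs)-Z(\vvt)|$. Then
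\[
\esp w_k(Z)\le CT^{1/4}\Big(\max_{q\le d,\,j\le k}\big(T_q(\tfrac jk)-T_q(\tfrac{j-1}k)\big)\Big)^{1/4}.
\]

\noindent(ii) For i.i.d.~copies $\xi_\ell$ of an arbitrary $\xi$, and all $A>0$,
\[
\proba\Big(\Big\|\sum_\ell\xi_\ell F_\ell\Big\|>A\Big)\le C\Big(\sum_\ell Q(A/|F_\ell|_*)\Big)^{1/2}.
\]
\end{Lem}
\begin{proof}
(i) The process $Z$ is sub-Gaussian for the pseudometric $\varrho(\vvs,\vvt)^2=\sum_\ell x_\ell^2(F_\ell(\vvs)-F_\ell(\vvt))^2$. The paths are nonnegative, so $|\omega(s)-\omega(t)|\le\|\omega\|$. Telescoping the product $F_\ell$ then gives
\begin{equation}\label{eq:metric}
\varrho(\vvs,\vvt)^2\le d\sum_q|T_q(s_q)-T_q(t_q)|.
\end{equation}
Partition the $q$th axis according to the value of $\floor{d^2T_q/y^2}$. This shows that $[0,1]^d$ is a union of at most $(1+d^2T/y^2)^d$ sets of $\varrho$-diameter at most $y$. Dudley's bound \cite[Corollary 2.2.8]{VW} now gives, for every $\Delta>0$,
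\begin{equation}\label{eq:dudley}
\esp\sup_{\varrho(\vvs,\vvt)\le\Delta}|Z(\vvs)-Z(\vvt)|\le C\int_0^\Delta\sqrt{\log(1+T/y^2)}\,dy\le CT^{1/4}\Delta^{1/2}.
\end{equation}
Together with \eqref{eq:metric}, this proves the second claim.

For the first claim, let $\beta_\ell=\prod_qV_1(\omega_{\ell,q})/\|\omega_{\ell,q}\|$. Each factor is at least $1$, and $|F_\ell|_*=\|F_\ell\|\beta_\ell^\delta$. Let $Z_j$ be the part of $Z$ with $2^j\le\beta_\ell<2^{j+1}$, and let $\sigma_j^2$ be the corresponding sum of $x_\ell^2\|F_\ell\|^2$. For $Z_j$, the diameter is at most $\sigma_j$ and $T\le2^{j+1}\sigma_j^2$. Since $Z_j(\vv0)=0$, the first inequality in \eqref{eq:dudley} gives $\esp\|Z_j\|\le C\sigma_j\sqrt{j+1}$. Finally, by the Cauchy--Schwarz inequality,
\[
\sum_j\sigma_j\sqrt{j+1}\le C\Big(\sum_j4^{j\delta}\sigma_j^2\Big)^{1/2}\le C\Big(\sum_\ell x_\ell^2|F_\ell|_*^2\Big)^{1/2}.
\]

(ii) Let $\Sigma=\sum_\ell Q(A/|F_\ell|_*)$; we may assume that $\Sigma\le1$. Put $\xi_\ell'=\xi_\ell\ind\{|\xi_\ell||F_\ell|_*\le A\}$. The probability that some $\xi'_\ell$ differs from $\xi_\ell$ is at most $\Sigma$. By symmetrization and (i),
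\[
\esp\Big\|\sum_\ell\xi_\ell'F_\ell\Big\|\le\sum_\ell|\esp\xi_\ell'|\,\|F_\ell\|+C\Big(\sum_\ell\esp(\xi_\ell')^2|F_\ell|_*^2\Big)^{1/2}\le A(\Sigma+C\Sigma^{1/2}).
\]
Conclude by Markov's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
Fix a realization of the partitions for which (R1) and (R2) hold in every direction. It suffices to require (R2) for rational $p$, by H\"older's inequality. Probabilities now refer to the spins alone. Fix a sequence $\vvn\to\infty$, and write $m=m_\vvn$ and $a=a(m)$. With $F_\calC=(\omega_{\calC_q,n_q})_{q\le d}$, we have
\begin{equation}\label{eq:Zn}
Z_\vvn(\vvt):=\frac{S_{\floor{\vvn\cdot\vvt}}}{b_\vvn}=\frac1a\sum_\calC\xi_\calC F_\calC(\vvt),\qquad\sum_\calC\delta_{F_\calC}=m\Lambda_\vvn.
\end{equation}

Choose $\gamma_*<p_1<\gamma<p_2<4$ and let $\rho(y)=y^{p_1}+y^{p_2}$. Let $E_K=\{F:1/K<|\omega_q|_*<K\text{ for all }q\}$. Apply (R2) with exponents on both sides of $p_1$ and $p_2$, and use the product form of $\Lambda_\vvn$. This gives
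\begin{equation}\label{eq:UI}
\sup_\vvn\int\rho(|F|_*)d\Lambda_\vvn<\infty,\qquad\lim_{K\to\infty}\sup_\vvn\int_{E\setminus E_K}\rho(|F|_*)d\Lambda_\vvn=0.
\end{equation}
On $E_K$, the quantities $V_1(\omega_q)$, $\|\omega_q\|$ and $1/\|\omega_q\|$ are bounded. By (R1), for all $K$ outside a countable set, the restriction of $\Lambda_\vvn$ to $E_K$ converges weakly to that of $\Lambda$. We use only such $K$, large enough that $\Lambda(E_K)>0$. It follows that $\int\|F\|^\gamma d\Lambda<\infty$. Since $|\Psi(y)|\le C|y|^\gamma$, the integral in \eqref{eq:limitchf} converges.

The classical conditions for \eqref{eq:DA} \cite[\S25]{GK} show that $kQ(a(k))$ is bounded. Hence $Q(x)=O(1/R(x))$, where $R$ is regularly varying with index $\gamma$ and $R(a(k))\sim k$. Use Potter's bounds when $a/y$ is large. Otherwise use $Q\le3$ and $m\le Ca^{p_2}$. We obtain
\begin{equation}\label{eq:potter}
mQ(a/y)\le C\rho(y)\quad\text{for all }y>0.
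\end{equation}
Let $\calL=\{\calC:F_\calC\in E_K\}$, and let $O_\vvn$ be the part of the sum \eqref{eq:Zn} over $\calC\notin\calL$. By Lemma \ref{lem:max}(ii), \eqref{eq:UI} and \eqref{eq:potter},
\begin{equation}\label{eq:outer}
\lim_{K\to\infty}\limsup_\vvn\proba(\|O_\vvn\|>\lambda)=0\quad\text{for all }\lambda>0.
\end{equation}

\begin{proof}[Proof of convergence of finite-dimensional distributions]
Let $Y(F)=\sum_jc_jF(\vvt^j)$. This function is bounded on $E_K$, and it is continuous $\Lambda$-almost everywhere by (R3). Let $\phi$ be the characteristic function of $\xi$. By \eqref{eq:DA}, $m\log\phi(y/a)\to\Psi(y)$ locally uniformly. Hence
\[
\esp\exp\Big(\frac ia\sum_{\calC\in\calL}\xi_\calC Y(F_\calC)\Big)=\exp\int_{E_K}m\log\phi(Y/a)\,d\Lambda_\vvn\longrightarrow\exp\int_{E_K}\Psi(Y)\,d\Lambda.
\]
Let $K\to\infty$ and use \eqref{eq:outer}. The limit is the right-hand side of \eqref{eq:limitchf}.
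\end{proof}

\begin{proof}[Proof of tightness]
Fix $K$; the constants may now depend on it. For $\varepsilon\in(0,1]$, let $x_\calC=a^{-1}\xi_\calC\ind\{|\xi_\calC|\le\varepsilon a\}$. Decompose $Z_\vvn=O_\vvn+Z^1_\vvn+Z^2_\vvn+Z^3_\vvn$, where
\[
Z^1_\vvn=\sum_{\calC\in\calL}\Big(\frac{\xi_\calC}a-x_\calC\Big)F_\calC,\qquad Z^2_\vvn=\sum_{\calC\in\calL}(x_\calC-\esp x_\calC)F_\calC,\qquad Z^3_\vvn=\sum_{\calC\in\calL}(\esp x_\calC)F_\calC.
\]

\emph{Large spins.} By \eqref{eq:potter}, the number of nonzero terms in $Z_\vvn^1$ is binomial with bounded mean, and $\max_{\calC\in\calL}|\xi_\calC|/a$ is tight. Given that there are $k$ terms, their indices form a uniform sample without replacement from $\calL$, and $|\calL|\to\infty$. So their paths converge in law to $k$ independent samples from $\Lambda(\,\cdot\mid E_K)$.

By (R3), almost surely no two of these samples have a common discontinuity in the same coordinate. At such a configuration, the map $(y_j,F_j)_{j\le k}\mapsto\sum_jy_jF_j$ into $D([0,1]^d)$ is continuous, because in each coordinate one time change serves all $k$ paths. Thus $Z_\vvn^1$ is tight.

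\emph{Small spins.} Let $\tau_{q,\vvn}(t)=\int_{E_K}V_t(\omega_q)\,d\Lambda_\vvn$. By (R3), these nondecreasing functions converge pointwise to a continuous function, and hence uniformly. Let $\iota_k$ be the largest increment of the $d$ limit functions over an interval of length $1/k$. Then $\iota_k\to0$.

By \eqref{eq:potter}, $m|\esp x_\calC|\le C_\varepsilon$. So $Z^3_\vvn$ is bounded, and $\limsup_\vvn w_k(Z_\vvn^3)\le C_\varepsilon\iota_k$.

Also $m\,\esp x_\calC^2\le mQ(a)\le C$, uniformly in $\varepsilon$. By symmetrization and Lemma \ref{lem:max}(i), $\esp\|Z^2_\vvn\|\le C$. Form $T_q$ and $T$ as in that lemma from the random coefficients $x_\calC$, $\calC\in\calL$, and let $T_{q,j}=T_q(\frac jk)-T_q(\frac{j-1}k)$. Using independence and $x_\calC^4\le\varepsilon^2x_\calC^2$, we get
\[
\esp T\le C,\qquad\limsup_\vvn\max_{q,j}\esp T_{q,j}\le C\iota_k,\qquad\sum_{q,j}\var T_{q,j}\le C\varepsilon^2.
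\]
Therefore $\limsup_\vvn\esp\max_{q,j}T_{q,j}\le C(\iota_k+\varepsilon)$. Symmetrization, Lemma \ref{lem:max}(i) and H\"older's inequality give
\[
\limsup_\vvn\esp w_k(Z^2_\vvn)\le C(\iota_k+\varepsilon)^{1/4}.
\]

\emph{Conclusion.} Let $Z'_\vvn$ be the multilinear interpolation of $Z_\vvn^2+Z_\vvn^3$ on the grid of mesh $1/k$. It is tight in $C([0,1]^d)$, so $Z_\vvn^1+Z_\vvn'$ is tight in $D([0,1]^d)$. Given $\lambda>0$, choose $K$, then $\varepsilon$, then $k$, so that
\[
\limsup_\vvn\proba\big(\|Z_\vvn-Z_\vvn^1-Z_\vvn'\|>\lambda\big)\le\lambda.
\]
The Skorohod topology has a complete separable metric bounded by the uniform distance \cite{Neuhaus}. Since $\lambda$ is arbitrary, $Z_\vvn$ is tight.
\end{proof}

Every limit point of $Z_\vvn$ satisfies \eqref{eq:limitchf} for $\vvt^j$ in a product of co-countable sets containing $1$. By (R3), the right-hand side of \eqref{eq:limitchf} is continuous in the $\vvt^j$. So right continuity of the paths extends the identity to all $\vvt^j$. This determines the limit and proves Theorem \ref{thm:stable}.

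\subsection{Proof of Theorem \ref{thm:gauss}}
The equivalence stated within (i) is classical \cite[XVII.5]{Feller}. Under (i), apply Theorem \ref{thm:stable} with $\Psi(y)=-y^2/2$. The limit is a centered Gaussian field with covariance $\prod_q\int\omega(s_q)\omega(t_q)\,d\Lambda^{(q)}$. By (R3) it is $\kappa\B^\vvH$, which proves (ii). Dominated convergence shows that (ii) implies (iii).

Assume (iii). Take $\vvn=(n,\dots,n)$, and write $m=m_\vvn$, $A_n=B_n/h_\vvn$ and $\bar H=\sum_qH^{(q)}$. With $\vv1=(1,\dots,1)$, we have
\[
\frac{S_\vvn}{B_n}=\frac1{A_n}\sum_\calC\xi_\calC F_\calC(\vv1),\qquad F_\calC(\vv1)\ge0.
\]
The spin is not constant, since otherwise $S_\vvn$ would have a constant sign.

\emph{Step 1: the normalization.} Suppose that $k_n\le n$ and $k_n/n\to t>0$. Then $S_{k_n\vv1}/B_n$ and $S_{k_n\vv1}/B_{k_n}$ have centered normal limits, with standard deviations $t^{\bar H}$ and $1$. So $B_{k_n}/B_n\to t^{\bar H}$, and $B_n$ is regularly varying with index $\bar H$. The sequence $h_\vvn m_\vvn^{1/2}$ has the same index, and $m_\vvn$ has positive index. Hence there is a regularly varying function $R$ of index $2$ with $R(A_n)\sim m$. In particular $m/A_n\to\infty$.

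\emph{Step 2: the tail of $\xi$.} By (R1) and (R3) there is $c>0$ such that, almost surely for large $n$, at least $\floor{cm}$ components satisfy $F_\calC(\vv1)\ge c$. Let $\tilde\xi$ be the difference of two independent copies of $\xi$, and let $\tilde\xi_i$ be i.i.d.~copies of $\tilde\xi$. The contraction principle for symmetric sums \cite[Theorem 4.4]{LT}, applied given the partitions, yields
\[
\proba\Big(c\,\Big|\sum_{i\le cm}\tilde\xi_i\Big|>2xA_n\Big)\le4\,\proba(|S_\vvn|>xB_n)+o(1).
\]
So $A_n^{-1}\sum_{i\le cm}\tilde\xi_i$ is tight, and its limit points have uniformly Gaussian tail bounds. They are symmetric and infinitely divisible. An infinitely divisible law with Gaussian tail bounds has zero L\'evy measure \cite[Theorem 26.1]{Sato}. The limit points are therefore centered normal laws, possibly degenerate, with bounded variances. The conditions for normal convergence \cite[\S25]{GK} now give
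\begin{equation}\label{eq:tails}
\proba(|\tilde\xi|>x)=o(1/R(x)),\qquad\esp\min(\tilde\xi^2,x^2)=O(x^2/R(x)).
\end{equation}
These hold first along $x=A_n$, and then for all $x\to\infty$ because $A_{n+1}/A_n\to1$.

As $\tilde\xi\not\equiv0$, the function $x^2/R(x)$ is bounded away from $0$ at infinity. By the symmetrization inequality, \eqref{eq:tails} then holds for every translate of $\xi$. In particular $\xi$ is integrable. For $\xi^\circ=\xi-\esp\xi$, Karamata's theorem gives
\[
\big|\esp(\xi^\circ;|\xi^\circ|\le x)\big|\le\esp(|\xi^\circ|;|\xi^\circ|>x)=o(x/R(x)).
\]
Let $Q$ now be the function associated with $\xi^\circ$, and let $V(x)=\esp((\xi^\circ)^2;|\xi^\circ|\le x)$. We have shown that
\begin{equation}\label{eq:Qcirc}
Q(x)=x^{-2}V(x)+o(1/R(x))=O(1/R(x)).
\end{equation}
So \eqref{eq:potter} holds with $\gamma=2$ and $a=A_n$. By Lemma \ref{lem:max}(ii), for $\lambda>0$,
\begin{equation}\label{eq:last}
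\proba\Big(\Big|\sum_\calC\xi^\circ_\calC F_\calC(\vv1)\Big|>\lambda A_n\ \Big|\ \text{partitions}\Big)\le C\Big(\int mQ\Big(\frac{\lambda A_n}{|F|_*}\Big)d\Lambda_\vvn\Big)^{1/2}.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{eq:UI}, \eqref{eq:potter} and \eqref{eq:last}, the sequence $A_n^{-1}\sum_\calC\xi_\calC^\circ F_\calC(\vv1)$ is tight. So $(\esp\xi)A_n^{-1}\sum_\calC F_\calC(\vv1)$ is tight as well. But $\sum_\calC F_\calC(\vv1)\ge c\floor{cm}$ for large $n$, and $m/A_n\to\infty$. Therefore $\esp\xi=0$.

Suppose that $mV(A_n)/A_n^2\to0$ along a subsequence. Since $V(A_n/y)\le V(A_n)+(A_n/y)^2\proba(|\xi|>A_n)$, it follows from \eqref{eq:tails} and \eqref{eq:Qcirc} that $mQ(A_n/y)\to0$ along that subsequence, locally uniformly in $y\in(0,\infty)$. By \eqref{eq:UI} and \eqref{eq:potter}, the right-hand side of \eqref{eq:last} with $\lambda=1$ then tends to $0$ almost surely. This contradicts (iii).

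Hence $V(x)\ge cx^2/R(x)$ for large $x$. Combined with \eqref{eq:tails}, this gives $x^2\proba(|\xi|>x)/V(x)\to0$, which is equivalent to the slow variation of $V$ \cite[XVII.5]{Feller}. This proves (i). \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
We show that very long jumps create many components. Let $R=\lceil n^{1/(1-\alpha)}\rceil$ and $B=\{y\in[n]:J_y\ge R\}$. Then $|B|$ is binomial with mean $n\bar\mu(R)=n^{2\gamma_0+o(1)}$. Let $P$ be the number of ordered pairs of distinct points of $B$ that lie in the same component.

The parents of the points of $B$ lie in $(-\infty,0]$, where the forest is independent of $(J_y)_{y\in[n]}$. Two sites $z,z'$ are in the same component with probability at most $\sum_wu_{z-w}u_{z'-w}$. Hence
\[
\esp P\le\|Gv\|_2^2,\qquad\text{where }v(z)=\sum_{y\in[n]}p_{y-z}\ind\{y-z\ge R\}.
\]
The assumption on $p_k$ gives $\|v\|_{1,R}\le Cn\bar\mu(R)/R$. By Lemma \ref{lem:green}(i), $\esp P\le Cn^2/R\le Cn^{2\gamma_0}$.

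By the Cauchy--Schwarz inequality, at least $|B|^2/(|B|+P)$ components meet $[n]$. So for each $\varepsilon>0$, with probability tending to one, there are at least $n^{2\gamma_0-\varepsilon}$ of them.

The symmetrized spin satisfies $\proba(|\tilde\xi|>x)=x^{-\gamma+o(1)}$. Let $x_n=n^{(2\gamma_0-2\varepsilon)/\gamma}$. With probability tending to one, some component meeting $[n]$ has a symmetrized spin exceeding $x_n$ in absolute value. Recall that $S_n=\sum_\calC\xi_\calC|\calC\cap[n]|$. L\'evy's inequality for the largest term of a symmetric sum, applied given the partition, yields
\[
\liminf_n\proba(|S_n|>x_n/2)\ge1/4.
\]
On the other hand, $b_n=n^{2\alpha+(1-2\alpha)/\gamma+o(1)}$. Since $2\gamma_0-(1-2\alpha)=2\alpha\gamma_0$, the inequality $2\gamma_0/\gamma>2\alpha+(1-2\alpha)/\gamma$ is equivalent to $\gamma<\gamma_0$. Thus $x_n/b_n\to\infty$ for small $\varepsilon$, and $S_n/b_n$ is not tight. \qed

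\end{document}
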